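# Conformal dimension and $p$-energies on infinite graphs: a short proof by a Markov kernel

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sasaya proved that the Ahlfors regular conformal dimension of a metric on an infinite graph is the critical exponent of discrete $p$-energies, and compared it with the $p$-spectral dimensions. We give a short, self-contained proof. The weights defining the new metric come from one linear recursion with a Markov kernel. The metric itself is a supremum over bump functions. No form of the Carrasco Piaggio–Kigami theorem is assumed, and the thickness hypothesis is not needed.

## 1. The theorem and its earlier proofs

We write $\lesssim$ and $\asymp$ for inequality and equality up to constants independent of points, cells and scales. Balls are open.

### Setting

Let $(G,E)$ be an infinite connected simple graph of bounded degree. Edges are two-point subsets of $G$. For a metric $\rho$ on $G$, put $\iota_\rho(a)=\inf_{b\ne a}\rho(a,b)$.

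Fix an unbounded metric $d$ on $G$. A metric $\rho$ is *quasisymmetric* to $d$ if, for some homeomorphism $\theta$ of $[0,\infty)$,
$$\frac{\rho(x,y)}{\rho(x,z)}\le\theta\Big(\frac{d(x,y)}{d(x,z)}\Big)\qquad(x\ne z).$$
Such a $\rho$ is also unbounded. It is *$\alpha$-regular* if some measure $\mu$ satisfies $\mu(B_\rho(a,s))\asymp s^\alpha$ for all $a\in G$ and $s\ge\iota_\rho(a)$. The *Ahlfors regular conformal dimension* $Q=\dim_{\rm AR}(G,d)$ is the infimum of the $\alpha>0$ for which an $\alpha$-regular metric quasisymmetric to $d$ exists.

We assume that $d$ *fits* the graph:

- **(F1)** $d(a,b)\lesssim\iota_d(a)$ for every edge $\{a,b\}$.
- **(F2)** For each $\varepsilon>0$ there is a path $a_0,\dots,a_n$, $n\ge1$, with $d(a_{i-1},a_i)\le\varepsilon\, d(a_0,a_n)$ for all $i$.

Every metric quasisymmetric to $d$ inherits (F1).

A *minimal partition* provides a tree $T^\circ$, called $T_e$ in [Sa], with levels $[w]\in\mathbb Z$ and a parent map $\pi$ lowering the level by one. Any two elements have a common ancestor; we count $w$ among its own ancestors. The leaves of $T^\circ$ are identified with the edges of $G$. Each $w$ has a finite nonempty set of leaves below it, and $K_w\subset G$ is the union of these edges. For $s>0$ put
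$$\Lambda_s=\{w\in T^\circ:\operatorname{diam}_dK_w\le s<\operatorname{diam}_dK_{\pi w}\}.$$
Sasaya's *basic framework* consists of the following conditions and a thickness condition, which we omit.

- **(B1)** The number of children is bounded.
- **(B2)** $\operatorname{diam}_dK_w\asymp r^{[w]}$ for a fixed $r\in(0,1)$.
- **(B3)** *Uniform finiteness.* For $w\in\Lambda_s$, the number of $v\in\Lambda_s$ with $K_v\cap K_w\ne\emptyset$ is bounded, uniformly in $s$ and $w$.
- **(B4)** *Adaptedness.* There are $M_*\ge1$ and $c>0$ such that, whenever $0<d(a,b)<cs$, the points $a,b$ are joined by a chain of at most $M_*+1$ successively intersecting sets $K_w$ with $w\in\Lambda_s$.

Let $X$ be the geometric realization of the graph, and let $\bar e\subset X$ be the closed segment of an edge $e$. The *cell* $X_w$ of $w\in T^\circ$ is the union of the segments of the leaves below $w$.

Extend $T^\circ$ to a tree $T$ as follows. At depth $j\ge1$ below a leaf $e$, the cells are the $2^i$ equal closed subintervals of $\bar e$, where $2^{-i}\le r^j<2^{1-i}$. Their parents are given by inclusion. Let $T_n$ be the $n$th level of $T$, and $S(w)$ the set of children of $w$. Each level covers $X$, and each cell is the union of its children.

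Two distinct cells of one level are *adjacent* if they meet. Let $\ell$ be the resulting graph distance on each level, and put $\Gamma_j(w)=\{v:\ell(v,w)\le j\}$. These are the tree $T_r$ and the graphs $J^h_n$ of [Sa, §4.1].

Fix integers $N\ge1$ and $N_2\ge N_1\ge0$. For $p>0$ let
$$\mathcal E_{p,k}=\sup_{w\in T}\ \inf_f\ \frac12\sum_{\ell(v,v')\le N}|f(v)-f(v')|^p .$$
The infimum is over *test functions*: functions $f:T_{[w]+k}\to\mathbb R$ equal to $1$ on $S^k(\Gamma_{N_1}(w))$ and to $0$ off $S^k(\Gamma_{N_2}(w))$. Let $\overline R_p$ and $\underline R_p$ be the upper and lower limits of $\mathcal E_{p,k}^{1/k}$ as $k\to\infty$. Put
$$H_k=\sup_w\#S^k(w),\qquad \nu=\limsup_kH_k^{1/k}.$$
The upper and lower *$p$-spectral dimensions*, with values in $[0,\infty]$, are
$$\overline d_p=\frac{p\log\nu}{\log\nu-\log\overline R_p},\qquad \underline d_p=\frac{p\log\nu}{\log\nu-\log\underline R_p}.$$

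**Theorem 1** (Sasaya [Sa, Theorem 4.14], here without thickness). *Assume (F1), (F2) and (B1)–(B4), and let $N_2-N_1$ be sufficiently large; $N_2-N_1\ge M_*+2$ is enough. Then:*

1. $Q=\inf\{p:\liminf_k\mathcal E_{p,k}=0\}=\inf\{p:\limsup_k\mathcal E_{p,k}=0\}$.
2. *If $\underline R_p<1$, then $Q\le\underline d_p\le\overline d_p<p$.*
3. *If $\overline R_p\ge1$, then $Q\ge\overline d_p\ge\underline d_p\ge p$.*

*Case 2 occurs exactly when $p>Q$, and case 3 exactly when $p\le Q$.*

### Earlier proofs

For compact spaces, the characterization of conformal dimension as a critical exponent is due to Carrasco Piaggio [CP] and, in unpublished work, to Keith and Kleiner. It builds on Keith and Laakso [KL]. Kigami [K1] proved the version with partitions and energies, including the spectral inequalities. Murugan [M] treated the conformal Assouad dimension.

The simplest general treatment I know is that of Esmayli, Schardine and Shanmugalingam [ESS], together with [Sh]. Nekrashevych [N] has a somewhat simpler proof for limit spaces of self-similar groups, which uses their additional structure.

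The hard direction is the construction of a metric. The general proofs follow the scheme of [CP]:

- correct a system of weights nonlinearly, so that neighbours become comparable;
- renormalize the weights, or redistribute mass, to obtain a measure;
- define a path metric and bound from below the lengths of paths through cells of varying levels.

Sasaya extends Kigami's theory to $\sigma$-compact spaces and applies it to $X$. He then proves that $X$ and $G$ have the same conformal dimension, using a seven-case quasisymmetry argument.

### What is new

The proof below makes three changes.

- **One linear recursion replaces the correction and the renormalization** (Lemma 5). Mass is conserved because the kernel is stochastic. Comparability of neighbours takes one chain of inequalities.
- **One extension formula replaces the analysis of paths** (Lemma 6). The lower bound for the metric then comes from evaluating a single bump function.
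- **The metric and measure are built directly on $G$.** For the converse direction we put the Kantorovich–Rubinstein metric on $X$. A single estimate (Lemma 2) then replaces the seven cases.

Several ingredients are borrowed. Passing to widely spaced levels and dominating local optimizers are ideas from [KL, CP]. Moving mass down the scales goes back to Vol'berg and Konyagin [VK]. Refining functions by cutoffs is familiar from the construction of $p$-energies [K2], and our formula is modelled on McShane's Lipschitz extension. The use of $X$ is Sasaya's. The test function in Section 4 and the Hölder argument in Section 5 are the standard ones; see [CP, K1]. No result from these papers is used as an input.

## 2. The cells

Identify $X$ with the set of probability vectors on $G$ supported in an edge. Extend any metric $\rho$ on $G$ satisfying (F1) by
$$\rho(x,y)=\sup\Big\{\sum_aF(a)\big(x(a)-y(a)\big):\ F\text{ is 1-Lipschitz on }(G,\rho)\Big\}.$$
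Symmetry and the triangle inequality are immediate, and positivity follows from Lemma 2. Each segment $\bar e$ is affinely isometric to an interval of length $\operatorname{diam}_\rho e$. For $a\in G$ and $w\in T^\circ$,
$$\rho(a,x)=\sum_bx(b)\rho(a,b),\qquad \operatorname{diam}_\rho X_w=\operatorname{diam}_\rho K_w. \tag{1}$$
Put $t(x,y)=\frac12\sum_a|x(a)-y(a)|\in[0,1]$.

**Lemma 2.** *If $x\in\bar e$ and $y\in\bar e'$, then $\rho(x,y)\asymp t(x,y)\operatorname{diam}_\rho(e\cup e')$.*

*Proof.* The vector $x-y$ is $t(x,y)$ times a difference of probability vectors on $e\cup e'$. This gives the upper bound.

If $e,e'$ are disjoint, take $F=-\rho(\cdot,e)$ to get $\rho(x,y)\ge\rho(e,e')$. By (F1), $\rho(e,e')\gtrsim\operatorname{diam}_\rho(e\cup e')$.

Otherwise $e\cup e'$ has at most three points, so $|x(a)-y(a)|=t(x,y)$ at one of them. Take $F=\pm\iota_\rho(a)\mathbf 1_{\{a\}}$. By (F1), $\iota_\rho(a)\gtrsim\operatorname{diam}_\rho(e\cup e')$. ∎

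Put $M=M_*+2$.

**Lemma 3.** *The cells of $T$ have the following properties.*

- **(C1)** $\operatorname{diam}_dX_w\asymp r^{[w]}$.
- **(C2)** *The numbers of children and of adjacent cells are bounded.*
- **(C3)** *There is $c_0>0$ such that $u,v\in T_n$ and $d(X_u,X_v)<c_0r^n$ imply $\ell(u,v)\le M$.*

*Proof.* Property (C1) and the bound on children follow from (B1), (B2), (1) and the subdivision rule.

A point lies in boundedly many cells of a given level, since $G$ has bounded degree. A cell $u\notin T^\circ$ meets other cells of its level only at its two endpoints, so it has boundedly many neighbours.

Now let $u\in T^\circ\cap T_n$. A neighbour $v$ contains a vertex of $K_u$. Let $v'=v$ if $v\in T^\circ$, and otherwise let $v'$ be the leaf above $v$. By (B2) and (F1), both $K_u$ and $K_{v'}$ have diameter at most $s=Cr^n$. Hence $u,v'$ have ancestors $u^*,v^*\in\Lambda_s$, and $K_{u^*}$ meets $K_{v^*}$. By (B3) there are boundedly many choices of $v^*$. By (B2), $n-[v^*]$ is bounded, so there are boundedly many choices of $v$. This proves (C2).

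For (C3), let $x\in X_u$ and $y\in X_v$ satisfy $d(x,y)<c_0r^n$, with $c_0$ small. Choose a leaf $e$, above or below $u$, with $x\in\bar e$. Choose $e'$ likewise for $v$ and $y$.

If $e=e'$, then either $u=v$, or $u,v$ are subintervals of $\bar e$ at distance less than their common length. So they meet.

If $e\cap e'=\{a\}$, then $t(x,y)=\max\{1-x(a),1-y(a)\}$. Lemma 2 gives $d(x,a),d(y,a)\lesssim c_0r^n$. By (C1), both cells contain $a$.

If $e\cap e'=\emptyset$, Lemma 2 gives $\operatorname{diam}_d(e\cup e')\lesssim c_0r^n$. By (C1), the leaves $e,e'$ lie below $u,v$. By (B4), a vertex of $e$ is joined to a vertex of $e'$ by at most $M_*+1$ cells of diameter $\lesssim c_0r^n$. These have level at least $n$. Passing to their ancestors in $T_n$ gives $\ell(u,v)\le M_*+2$. ∎

By (C1) there is $k_0$ such that every cell is strictly larger than each of its descendants at depth $k_0$. Thus
$$\#S^k(w)\ge2^{\lfloor k/k_0\rfloor},\qquad\text{and }1<\nu<\infty. \tag{2}$$

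## 3. Small energy gives a regular metric

**Proposition 4.** *If $p>0$ and $\liminf_k\mathcal E_{p,k}=0$, then $G$ carries a $p$-regular metric quasisymmetric to $d$.*

Put $L=N_2+M$. Write $u\approx v$ if $u,v$ have the same level and $\ell(u,v)\le L+2M$. Set
$$\Gamma(v)=\{u:u\approx v\},\qquad D=\sup_v\#\Gamma(v),\qquad\varepsilon=\frac1{6D}.$$

Given $k$, choose for each $w$ a nearly minimizing test function $f_w$, truncated to take values in $[0,1]$. Put
$$\sigma_w(v)=\max_{v'\approx v}|f_w(v)-f_w(v')|^p .$$
Some adjacent pair in $\Gamma(v)$ carries at least the fraction $1/(L+2M)$ of this maximal difference. Each pair serves at most $D$ cells $v$. So $\sum_v\sigma_w(v)$ is at most $D(L+2M)^p$ times the energy of $f_w$.

Fix a large $k$ for which $\mathcal E_{p,k}$ is sufficiently small. **For the rest of this section we keep only the levels divisible by $k$, and rename $T_{kn},\pi^k,S^k,r^k$ as $T_n,\pi,S,r$.** Properties (C1)–(C3) persist, and constants may now depend on $k$. With $H=H_k$, our choice of $k$ ensures:

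- **(a)** If $v\approx v'$, then $\ell(\pi v,\pi v')\le M$. In particular, $\Gamma_{L+M}(\pi v')\subset\Gamma(\pi v)$.
- **(b)** $1/\varepsilon\le\#S(w)\le H$.
- **(c)** $\sum_v\sigma_w(v)\le\varepsilon$, and $\sigma_w(v)=0$ unless $\ell(w,\pi v)\le L$.

Here (a) follows from (C1) and (C3), and (b) from (2). The support statement in (c) follows from (a), since $f_w$ vanishes off $S(\Gamma_{N_2}(w))$. Recall also that $f_w=1$ on $S(w)$.

### Step 1. The masses

Let $\delta=\varepsilon/H$. For $w\in T_n$ and $v\in T_{n+1}$, define
$$P(w,v)=\sigma_w(v)+\delta\,\mathbf 1_{\{\ell(w,\pi v)\le L+M\}}+\kappa_w\mathbf 1_{\{\pi v=w\}},$$
where $\kappa_w$ is chosen so that $\sum_vP(w,v)=1$. The first term will pay for the cutoffs. The second, which is small but reaches further, will make neighbouring masses comparable.

The first two terms have total sum at most $\varepsilon+\delta DH\le1/3$. Hence
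$$\frac1{2H}\le\kappa_w\le\varepsilon,\qquad 0\le P\le3\varepsilon=\frac1{2D}.$$
For a function $m$ and a set $W$ of cells, write $m(W)=\sum_{w\in W}m(w)$. Put $A=2/\delta$.

**Lemma 5.** *There is $m:T\to(0,\infty)$ such that*
$$m(v)=\sum_wm(w)P(w,v),\qquad m(v')\le A\,m(v)\ \text{ if }v'\approx v,\qquad m(v)\asymp m(\pi v).$$

*Proof.* Suppose $m$ is positive and satisfies the middle inequality on $T_n$. Define it on $T_{n+1}$ by the recursion. Let $v\approx v'$ have parents $u,u'$. The last two terms of $P$ give
$$m(v)\ge\delta\,m(\Gamma_{L+M}(u)),\qquad m(v)\ge\frac{m(u)}{2H}.$$
Using (c), then (a), then $m(\Gamma(u))\le DA\,m(u)$, we get
$$\begin{aligned}
m(v')&\le m(\Gamma_L(u'))+\delta\,m(\Gamma_{L+M}(u'))\\
&\le m(\Gamma_{L+M}(u))+\delta\,m(\Gamma(u))\\
&\le\big(\delta^{-1}+2\delta DHA\big)m(v)=\Big(\frac A2+\frac A3\Big)m(v).
\end{aligned}$$
So the middle inequality holds on $T_{n+1}$. Moreover,
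$$m(u)/(2H)\le m(v)\le m(\Gamma(u))\le DA\,m(u).$$

Fix $o\in T_0$. Start the recursion from a constant on $T_{-j}$, chosen so that $m(o)=1$. Any given $w$ has a common ancestor with $o$, so the last display keeps $m(w)$ bounded away from $0$ and $\infty$ as $j\to\infty$. Take a pointwise subsequential limit. All the sums are finite, so the stated properties pass to the limit. ∎

We record two consequences. By (a), only cells of $\Gamma(\pi v)$ send mass into $\Gamma(v)$. Each sends at most half its mass there, because $P\le1/(2D)$. Thus $m(\Gamma(v))\le\frac12m(\Gamma(\pi v))$, and
$$(2H)^{-j}\le\frac{m(v)}{m(\pi^jv)}\lesssim2^{-j}\qquad(j\ge0). \tag{3}$$
Next, (a) and induction on $j$ show that $P^j(w,v)>0$ implies $w\approx\pi^jv$. Since $P$ conserves mass,
$$m(w)\le m\big(S^j(\Gamma(w))\big)\le\sum_{u\approx w}m(\Gamma(u))\lesssim m(w)\qquad(j\ge0). \tag{4}$$

### Step 2. The metric

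Put $g=m^{1/p}$. Call $F:T_n\to\mathbb R$ *tame* if $|F(u)-F(w)|\le g(w)$ whenever $u\approx w$. Define its extension to $T_{n+1}$ by
$$F^+(v)=\max_{w\in\Gamma_{N_2}(\pi v)}\big[F(w)-g(w)\big(1-f_w(v)\big)\big].$$

**Lemma 6.** *If $F$ is tame, so is $F^+$. Moreover, $F^+(v)\ge F(\pi v)$ and $\max_{\Gamma(v)}F^+\le\max_{\Gamma(\pi v)}F$.*

*Proof.* The first inequality comes from the term $w=\pi v$. The second follows from $f_w\le1$ and (a).

Let $v\approx v'$, say with $F^+(v)\ge F^+(v')$, and let $w$ attain the maximum defining $F^+(v)$. We claim that
$$F^+(v')\ge F(w)-g(w)\big(1-f_w(v')\big).$$
If $w\in\Gamma_{N_2}(\pi v')$, this holds by definition. Otherwise $f_w(v')=0$, while $w\approx\pi v'$ by (a). So $F^+(v')\ge F(\pi v')\ge F(w)-g(w)$, as claimed. Since $P(w,\cdot)\ge\sigma_w$, we conclude that
$$|F^+(v)-F^+(v')|^p\le m(w)\,|f_w(v)-f_w(v')|^p\le\min\{m(v),m(v')\}.\qquad∎$$

For each $a\in G$, fix cells $a_n\in T_n$ containing $a$, with $\pi a_{n+1}=a_n$ for all $n\in\mathbb Z$.

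Let $w\in T$. The function $A^{-1/p}g(w)\mathbf 1_{\{w\}}$ on $T_{[w]}$ is tame by Lemma 5. Let $F_j$, for $j\ge[w]$, be its iterated extension to $T_j$. By Lemma 6, $F_j(a_j)$ is nondecreasing in $j$ and $\max_{\Gamma(a_j)}F_j$ is nonincreasing. Hence $\varphi_w(a)=\lim_jF_j(a_j)$ exists, and
$$F_j(a_j)\le\varphi_w(a)\le\max_{\Gamma(a_j)}F_j\le F_j(a_j)+g(a_j)\qquad(j\ge[w]). \tag{5}$$
Taking $j=[w]$ gives
$$0\le\varphi_w(a)\le g(a_{[w]}),\qquad
\varphi_w(a)=\begin{cases}A^{-1/p}g(w)&\text{if }a_{[w]}=w,\\0&\text{if }a_{[w]}\not\approx w.\end{cases} \tag{6}$$
Define
$$\rho(a,b)=\sup_{w\in T}|\varphi_w(a)-\varphi_w(b)|.$$

For $a\ne b$, let $n$ be the largest integer with $a_n\approx b_n$. It exists by (C1) and (C3), which also give the first of the estimates
$$d(a,b)\asymp r^n,\qquad\rho(a,b)\asymp g(a_n). \tag{7}$$
For the lower bound on $\rho$, take $w=a_{n+1}$ in (6). For the upper bound, consider any $w$.

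- If $[w]\le n$, then (5) and the tameness of $F_n$ give $|\varphi_w(a)-\varphi_w(b)|\le2g(a_n)+g(b_n)\lesssim g(a_n)$.
- If $[w]>n$, then (6) and (3) bound the difference by $g(a_{[w]})+g(b_{[w]})\lesssim g(a_n)$.

This proves (7), so $\rho$ is a metric. By (3) and (7), it is quasisymmetric to $d$, with $\theta(s)=C(s^{\beta}+s^{\beta'})$ for some $\beta,\beta'>0$.

### Step 3. The measure

For each cell $v$, choose $x_v\in X_v$ and a vertex $z_v$ with $x_v(z_v)\ge1/2$. By (1) and (F1), for every $a\in G$,
$$\tfrac12d(a,z_v)\le d(a,x_v)\lesssim d(a,z_v)+\iota_d(a). \tag{8}$$
Define measures on $G$ by $\mu_j(Y)=m(\{v\in T_j:z_v\in Y\})$.

Let $a\in G$ and $s\ge\iota_\rho(a)$. By (3), we can choose $n$ with $g(a_n)\asymp s$. By (3) and (7), for a uniform $C$,
$$B_d(a,r^n/C)\subset B_\rho(a,s)\subset B_\rho(a,2s)\subset B_d(a,Cr^n),$$
where the balls are taken in $G$. In particular $\iota_d(a)\le Cr^n$. Now (8), (C1) and (C3) give a uniform integer $i\ge 0$ such that, for all $j\ge n+i$,
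$$S^{j-n-i}(\Gamma(a_{n+i}))\subset\{v\in T_j:z_v\in B_\rho(a,s)\}\subset S^{j-n+i}(\Gamma(a_{n-i})).$$
By (4) and (3), $\mu_j(B_\rho(a,s))\asymp m(a_n)\asymp s^p$ for these $j$.

Balls of $G$ are finite, since by (C2) and (C3) each is covered by finitely many cells. So a subsequence of $(\mu_j)$ converges pointwise on $G$, and its limit satisfies $\mu(B_\rho(a,s))\asymp s^p$. This proves Proposition 4. ∎

## 4. A regular metric gives small energy

We return to the original tree, with all its levels.

**Proposition 7.** *Let $N_2-N_1\ge M$. If $G$ carries an $\alpha$-regular metric $\rho$ quasisymmetric to $d$, then $\overline R_p<1$ for every $p>\alpha$.*

*Proof.* We use a standard consequence of quasisymmetry. If bounded sets $Y,Z$ meet and $\operatorname{diam}_dZ>0$, then
$$\operatorname{diam}_\rho Y\le2\,\theta\Big(\frac{3\operatorname{diam}_dY}{\operatorname{diam}_dZ}\Big)\operatorname{diam}_\rho Z. \tag{9}$$
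To see this, apply the definition with $x\in Y\cap Z$, $y\in Y$, and $z\in Z$ such that $d(x,z)\ge\frac13\operatorname{diam}_dZ$.

Let $\mu$ be the regular measure. The bound $\mu(B_\rho(a,s))\gtrsim s^\alpha$ holds for all $s>0$, because $B_\rho(a,s)=\{a\}$ when $s\le\iota_\rho(a)$. For a finite $Y\subset G$ with at least two points, (F1) and bounded degree give
$$\sum_{e\in E,\ e\subset Y}(\operatorname{diam}_\rho e)^\alpha\lesssim\sum_{a\in Y}\iota_\rho(a)^\alpha\lesssim\mu(Y)\lesssim(\operatorname{diam}_\rho Y)^\alpha. \tag{10}$$

**Step 1: $\alpha\ge1$.** Take a path as in (F2), and let $\Delta$ be its $\rho$-diameter. By (9), its edges have $\rho$-length at most $2\theta(3\varepsilon)\Delta$. If $\alpha<1$, summing over its distinct edges and using (10) gives
$$\Delta\le\sum_e\operatorname{diam}_\rho e\lesssim\big(\theta(3\varepsilon)\Delta\big)^{1-\alpha}\Delta^\alpha.$$
This is false for small $\varepsilon$.

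**Step 2: $\rho$ is quasisymmetric to $d$ on $X$.** Let $x\in\bar e$, $y\in\bar e'$ and $z\in\bar e''$, with $x\ne y,z$. Put
$$\xi=\frac{t(x,y)}{t(x,z)},\qquad\zeta=\frac{\operatorname{diam}_d(e\cup e')}{\operatorname{diam}_d(e\cup e'')},\qquad\tau=\xi\zeta.$$
By Lemma 2, $\tau\asymp d(x,y)/d(x,z)$. If $\xi<1$, then $e$ meets $e'$, so $\zeta\lesssim1$ by (F1). Symmetrically, $\xi>1$ implies $\zeta\gtrsim1$. Hence $\xi$ and $\zeta$ are always at most $\tau'=C(1+\tau)$, and one of them is at most $\sqrt\tau$. By Lemma 2 and (9),
$$\frac{\rho(x,y)}{\rho(x,z)}\lesssim\xi\,\theta(3\zeta)\le\sqrt\tau\,\theta(3\tau')+\tau'\,\theta(3\sqrt\tau).$$
The right side is a homeomorphism of $[0,\infty)$ as a function of $\tau$.

So (9) holds in $X$, with a new $\theta$. Put $h(v)=\operatorname{diam}_\rho X_v$. By (9), (C1) and (C3), there are $\lambda\in(0,1)$ and $c_1>0$ such that:

- **(i)** $h(u)\asymp h(v)$ for adjacent cells $u,v$.
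- **(ii)** $h(v)\lesssim\lambda^kh(\pi^kv)$. Indeed, $h(v)\le\frac12h(\pi^{k_1}v)$ for a fixed large $k_1$.
- **(iii)** $\rho(X_u,X_v)\ge c_1h(v)$ if $[u]=[v]$ and $\ell(u,v)>M$.

**Step 3: packing.** We claim that, uniformly in $u$ and $k$,
$$\sum_{v\in S^k(u)}h(v)^\alpha\lesssim h(u)^\alpha. \tag{11}$$
Since $\alpha\ge1$, subdividing an interval does not increase the sum of $\alpha$th powers of lengths. This settles the case $u\notin T^\circ$. For $u\in T^\circ$, the same fact and (10) with $Y=K_u$ bound the contribution of the cells $v\notin T^\circ$.

For each remaining $v$, take a $\rho$-ball in $G$ of radius $c_1h(v)$ centred in $K_v$. Its measure is $\gtrsim h(v)^\alpha$. By (iii) and (C2), these balls have bounded overlap. They all lie in one ball of radius $(1+c_1)h(u)$ centred in $K_u$, whose measure is $\lesssim h(u)^\alpha$. This proves (11).

**Step 4: the test function.** Fix $w$, and let $Y=\bigcup_{u\in\Gamma_{N_1}(w)}X_u$. Since $N_2-N_1\ge M$, (i) and (iii) show that every cell of level $[w]$ outside $\Gamma_{N_2}(w)$ is at $\rho$-distance at least $c_2h(w)$ from $Y$, for a uniform $c_2>0$. Choose points $x_v\in X_v$. Then
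$$f(v)=\max\Big\{0,\ 1-\frac{\rho(x_v,Y)}{c_2h(w)}\Big\},\qquad v\in T_{[w]+k},$$
is a test function. By (i), $|f(v)-f(v')|\lesssim h(v)/h(w)$ when $\ell(v,v')\le N$. By (C2), (i), (ii) and (11), the energy of $f$ is at most a constant times
$$\sum_{u\in\Gamma_{N_2}(w)}\ \sum_{v\in S^k(u)}\Big(\frac{h(v)}{h(u)}\Big)^p\lesssim\lambda^{k(p-\alpha)}.$$
Thus $\overline R_p\le\lambda^{p-\alpha}<1$. ∎

## 5. Proof of Theorem 1

Propositions 7 and 4 give
$$p>Q\ \Longrightarrow\ \overline R_p<1\ \Longrightarrow\ \lim_k\mathcal E_{p,k}=0\ \Longrightarrow\ \liminf_k\mathcal E_{p,k}=0\ \Longrightarrow\ p\ge Q. \tag{12}$$
This proves part 1.

By (C2), the energy of a test function has at most $CH_k$ nonzero terms. Hence $\mathcal E_{p,k}\le CH_k$. For $0<q<p$, Hölder's inequality gives
$$\mathcal E_{q,k}\le(CH_k)^{1-q/p}\,\mathcal E_{p,k}^{q/p}.$$
Let $(R_p,d_p)$ denote either the upper or the lower pair of quantities. Taking $k$th roots and limits, we obtain
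$$(R_q/\nu)^{1/q}\le(R_p/\nu)^{1/p}\le1.$$
Since $1<\nu<\infty$, it follows that $d_p$ is nondecreasing in $p$. Also, $d_p<p$ if and only if $R_p<1$, and $\underline d_p\le\overline d_p$.

Suppose $\underline R_p<1$. For every $q\in(\underline d_p,p)$ we have $\underline d_q\le\underline d_p<q$, so $\underline R_q<1$. Then $\liminf_k\mathcal E_{q,k}=0$, and (12) gives $Q\le q$. Hence $Q\le\underline d_p<p$. Applying (12) again gives $\overline R_p<1$, that is, $\overline d_p<p$. This proves part 2. It also shows that the conditions $\underline R_p<1$, $\overline R_p<1$ and $p>Q$ are equivalent.

Finally, suppose $\overline R_p\ge1$. By this equivalence, $p\le Q$ and $\underline d_p\ge p$. For every $q>Q$, (12) gives $\overline d_p\le\overline d_q<q$. Hence $\overline d_p\le Q$, which proves part 3. ∎
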